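\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\actson}{\curvearrowright}
\newcommand{\rta}{\rtimes_{\textnormal{alg}}}
\DeclareMathOperator{\AP}{AP}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{Singular Spectrum and Sofic Entropy via Random Rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hayes proved that a factor of a probability measure-preserving action of a sofic group gains no extension entropy when one adjoins a space of functions that is singular with respect to the relative regular representation. We give a short proof that starts from the definition of entropy by finite partitions. The main observation is that a singular process can be recovered exactly from its random rounding to the integer lattice. After rescaling, this rounding is zero at almost all sites, so it costs arbitrarily little entropy. No topological models are needed. The same argument proves Seward's analogous theorem for the Rokhlin entropy of free actions.
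\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of \cite{HayesMix}, which relates the entropy of an action to its Koopman representation. The connection goes back to Rokhlin and Sina\u\i\ \cite{RS}, who showed that a $\ZZ$-action of completely positive entropy has countable Lebesgue spectrum. Dooley and Golodets \cite{DG} extended this to amenable groups. After Bowen \cite{Bow} and Kerr--Li \cite{KL} had defined entropy for actions of sofic groups, Hayes \cite{HayesPol} proved that an action generated by functions that are singular with respect to the left regular representation has nonpositive sofic entropy. In \cite{HayesMix} he proved a version relative to an arbitrary factor, and deduced that every action is mixing over its Pinsker factor.

Stating the relative version takes some notation. Let $\Gamma\actson(X,\mu)$ be a measure-preserving action of a countable group on a standard probability space, and let $(Y,\nu)$ be a factor. We identify factors with complete invariant sigma-algebras on $X$, and view functions on $Y$ as functions on $X$. The $*$-algebra $L^\infty(Y)\rta\Gamma$ consists of the finite sums $\sum_g f_gu_g$ with $f_g\in L^\infty(Y)$, subject to $u_gu_h=u_{gh}$, $u_g^*=u_{g^{-1}}$ and $u_gf=(f\circ g^{-1})u_g$. It has a Koopman representation $\rho$ on $L^2(X)$ and a regular representation $\lambda$ on $L^2(Y,\ell^2(\Gamma))$, given by
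\[(\rho(fu_g)\xi)(x)=f(x)\xi(g^{-1}x),\qquad (\lambda(fu_g)\xi)(y)(h)=f(y)\xi(g^{-1}y)(g^{-1}h).\]
A closed $\rho$-invariant subspace $\cH\subseteq L^2(X)$ is \emph{singular} with respect to $\lambda$ if none of its nonzero subrepresentations embeds into $\lambda$. The \emph{factor generated by $\cH$ over $Y$} is the smallest complete sigma-algebra that contains $Y$ and makes every element of $\cH$ measurable. It is invariant because $\cH$ is. We write $h_{\Sigma,\mu}(Y:X,\Gamma)$ for the extension entropy, also called the entropy of $Y$ in the presence of $X$. Its definition is recalled in Section \ref{S:proof}.

\begin{theorem}[Hayes \cite{HayesMix}]\label{T:main}
Let $\Gamma$ be a countable group with a sofic approximation $\Sigma$, let $\Gamma\actson(X,\mu)$ be a measure-preserving action on a standard probability space, and let $(Y,\nu)$ be a factor. Let $\cH\subseteq L^2(X)$ be an $L^\infty(Y)\rta\Gamma$-subrepresentation that is singular with respect to $\lambda$, and let $(Z,\zeta)$ be the factor generated by $\cH$ over $Y$. Then
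\[h_{\Sigma,\mu}(Z:X,\Gamma)=h_{\Sigma,\mu}(Y:X,\Gamma).\]
In particular, $h_{\Sigma,\zeta}(Z,\Gamma)\le h_{\Sigma,\nu}(Y,\Gamma)$.
\end{theorem}

This includes the case in which $\cH$ alone generates an intermediate factor $Z$, as in \cite[Theorem 1.1]{HayesMix}. We do not assume that the action is free or ergodic, or that the entropies are finite.

The \emph{Pinsker factor} of $X$ is the largest factor $Y$ with $h_{\Sigma,\nu}(Y,\Gamma)\le0$, and the \emph{Outer Pinsker factor} is the largest with $h_{\Sigma,\mu}(Y:X,\Gamma)\le0$; see \cite[Section 3]{HayesMix}. The theorem has the following consequences, where $\EE_Y$ denotes conditional expectation onto $Y$.

\begin{cor}[Hayes \cite{HayesMix}]\label{C:main}
Let $Y$ be the Pinsker or the Outer Pinsker factor of $\Gamma\actson(X,\mu)$.
\begin{enumerate}
\item[(i)] The representation of $L^\infty(Y)\rta\Gamma$ on $L^2(X)\ominus L^2(Y)$ embeds into $\lambda^{\oplus\infty}$.
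\item[(ii)] If $\Gamma$ is infinite, then $X$ is mixing relative to $Y$. That is, $\|\EE_Y((\xi\circ g^{-1})\eta)\|_2\to0$ as $g\to\infty$ whenever $\xi,\eta\in L^\infty(X)$ satisfy $\EE_Y\xi=\EE_Y\eta=0$.
\item[(iii)] If $\Lambda\le\Gamma$ is nonamenable, then $\Lambda\actson X$ has spectral gap relative to $Y$. That is, $L^2(X)\ominus L^2(Y)$ has no sequence of $\Lambda$-almost invariant unit vectors.
\end{enumerate}
\end{cor}

The difficulty in Theorem \ref{T:main} is that the hypothesis is linear, while entropy is defined by finite partitions. Truncating or discretizing a function in $\cH$ can destroy its singularity. Hayes therefore works with the unbounded functions themselves. He first develops a formula for extension entropy in Polish models, building on \cite{HayesPol}, and compares two metrics on microstates. He then reduces to cyclic $\cH$, and estimates covering numbers using spectral projections of matrices and a volume bound.

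We discretize at random instead. For $\xi\in\cH$, round each value $\xi(g^{-1}x)$ independently to a nearby lattice point, in such a way that the mean is preserved. The rounding errors form a white noise, and singularity provides linear filters that remove white noise while keeping $\xi$. So the rounded process, together with $Y$, determines $\xi$ exactly. Since $\cH$ is a linear space, we may begin by multiplying $\xi$ by a tiny constant, and then the rounded process is very sparse. Thus a microstate for $Z$ is described, up to a small error, by a microstate for $Y$ and a sparse integer vector. There are few such vectors.

The proof uses only basic measure theory and Hilbert space theory, but several of its ingredients have a history. Lemma \ref{L:filter} is a weak form of Hayes's characterization of singularity \cite[Proposition 4.2]{HayesPol}. We need no bound on operator norms, so the invariant subspace argument from von Neumann's bicommutant theorem is enough. Adding noise before rounding is known in signal processing as dithering \cite{Rob,LWV}, and the extraction of a singular signal from white noise is classical in Wiener's filtering theory. Approximation by sparse random vectors is the idea of Maurey's empirical method \cite{Pis}. Random labelings were used to model Bernoulli shifts by Bowen \cite[Theorem 8.1]{Bow} and by Ab\'ert--Weiss \cite{AW}, and Seward \cite{SewWeak} used auxiliary Bernoulli shifts to bound entropy from above. To our knowledge, the use of random rounding to prove Theorem \ref{T:main} is new.

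The other approach we know to results of this kind is due to Seward \cite{SewKoop}, who proved the analogue of Theorem \ref{T:main} for Rokhlin entropy. He uses tools from the proof of his generalization of Sina\u\i's factor theorem: an ordering of the orbits, the associated past sigma-algebras, and a comparison with the Kolmogorov--Sina\u\i\ entropy of an element of the full group. In the appendix we show that random rounding also proves his theorem for free actions. The proof of Theorem \ref{T:main} is contained entirely in Section \ref{S:proof}.

\section{Proof of the Main Theorem}\label{S:proof}

We first recall the definitions. They are those of Kerr \cite{Kerr}, in the notation of \cite{HayesMix}. Write $[d]=\{1,\dots,d\}$.

\begin{definition}
A \emph{sofic approximation} of $\Gamma$ is a sequence of maps $\Sigma=(\sigma_i\colon\Gamma\to S_{d_i})$ such that, for all $g,h\in\Gamma$, the proportion of $j\in[d_i]$ with $\sigma_i(gh)j=\sigma_i(g)\sigma_i(h)j$ tends to $1$, and, for all $g\ne h$, the proportion with $\sigma_i(g)j\ne\sigma_i(h)j$ tends to $1$.
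\end{definition}

A \emph{finite observable} is a measurable map $\beta\colon X\to B$ into a finite set. For finite $F\subseteq\Gamma$ we put $\beta^F(x)=(\beta(g^{-1}x))_{g\in F}$. We say that $\beta$ \emph{refines} $\alpha\colon X\to A$ via $\omega\colon B\to A$ if $\alpha=\omega\circ\beta$ almost everywhere.

\begin{definition}\label{D:AP}
Let $F\subseteq\Gamma$ be finite with $e\in F$, let $\delta>0$, and let $\sigma\colon\Gamma\to S_d$. Then $\AP(\beta,F,\delta,\sigma)$ is the set of maps $\phi\colon[d]\to B^F$, called \emph{microstates}, such that
\begin{enumerate}
\item[(a)] the empirical distribution $\frac1d\sum_j\delta_{\phi(j)}$ is at $\ell^1$-distance less than $\delta$ from the law of $\beta^F$, and
\item[(b)] for each $g\in F$, we have $\phi(j)(g)\ne\phi(\sigma(g)^{-1}j)(e)$ for fewer than $\delta d$ indices $j$.
\end{enumerate}
\end{definition}

\begin{definition}
If $\beta$ refines $\alpha$ via $\omega$, let $N_i(\alpha:\beta,F,\delta)$ be the number of words $(\omega(\phi(j)(e)))_{j\in[d_i]}$ that arise from microstates $\phi\in\AP(\beta,F,\delta,\sigma_i)$. With $\log0=-\infty$, set
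\[h_{\Sigma,\mu}(\alpha:X)=\inf_{\beta,F,\delta}\ \limsup_{i\to\infty}\frac1{d_i}\log N_i(\alpha:\beta,F,\delta),\qquad
h_{\Sigma,\mu}(Y:X,\Gamma)=\sup_\alpha h_{\Sigma,\mu}(\alpha:X).\]
The infimum runs over all finite observables $\beta$ on $X$ that refine $\alpha$, each taken together with its map $\omega$. The supremum runs over all finite $Y$-measurable observables. The \emph{sofic entropy} of the action is $h_{\Sigma,\mu}(X,\Gamma)=h_{\Sigma,\mu}(X:X,\Gamma)$.
\end{definition}

For the rest of the section, $Y$, $\cH$ and $Z$ are as in Theorem \ref{T:main}. The next three results do not use soficity. The first is the only place where singularity enters.

\begin{lemma}\label{L:filter}
For every $\xi\in\cH$ and $\eta>0$ there is $f=\sum_gf_gu_g\in L^\infty(Y)\rta\Gamma$ with
\[\|\rho(f)\xi-\xi\|_2<\eta\qquad\text{and}\qquad\sum_g\|f_g\|_2^2<\eta^2.\]
\end{lemma}

\begin{proof}
Let $\Omega\in L^2(Y,\ell^2(\Gamma))$ be the constant function $\delta_e$, so that $\|\lambda(f)\Omega\|^2=\sum_g\|f_g\|_2^2$. Put
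\[\mathcal K=\overline{\{(\rho(f)\xi,\lambda(f)\Omega):f\in L^\infty(Y)\rta\Gamma\}}\subseteq\cH\oplus L^2(Y,\ell^2(\Gamma)).\]
We must show that $(\xi,0)\in\mathcal K$. Since $\mathcal K$ is invariant under a $*$-algebra, the orthogonal projection $P$ onto $\mathcal K$ commutes with $\rho\oplus\lambda$. Its corner $T\colon\cH\to L^2(Y,\ell^2(\Gamma))$ is therefore an intertwiner. The partial isometry in the polar decomposition of $T$ embeds $\cH\ominus\ker T$ into $\lambda$, so $T=0$ by singularity. The opposite corner is $T^*=0$, and so $P$ is block diagonal. Since $P$ fixes $(\xi,\Omega)$, it fixes $(\xi,0)$.
\end{proof}

We now introduce random rounding. Identify $\CC^k$ with $\RR^{2k}$, write $|z|_1$ for the $\ell^1$-norm of $z\in\RR^{2k}$, and let $\fl z\in\ZZ^{2k}$ be its coordinatewise integer part. If $U$ is uniformly distributed on $[0,1)^{2k}$, then
\begin{equation}\label{E:round}
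\EE\fl{z+U}=z,\qquad \EE\big|\fl{z+U}-\fl{z'+U}\big|_1=|z-z'|_1,\qquad\EE\big|\fl{z+U}\big|_1=|z|_1.
\end{equation}
The first identity is immediate. The second follows from it one coordinate at a time, because the integer part is monotone. The third is the case $z'=0$.

Let $(U_g)_{g\in\Gamma}$ be independent and uniform on $[0,1)^{2k}$, and let $x\in X$ be independent of them with law $\mu$. We regard functions on $X$ as random variables on the resulting product space.

\begin{proposition}\label{P:recover}
Let $\xi=(\xi_1,\dots,\xi_k)\in\cH^k$, and put $W_g=\fl{\xi(g^{-1}x)+U_g}$. Then, modulo null sets, $\xi$ is measurable with respect to the sigma-algebra generated by $Y$ and $(W_g)_{g\in\Gamma}$.
\end{proposition}

\begin{proof}
The coordinates $\xi_l$ can be treated separately, so assume that $k=1$. For fixed $x$, the errors $D_g=W_g-\xi(g^{-1}x)$ are independent, have mean zero, and satisfy $|D_g|^2\le2$. Given $\eta>0$, take $f$ from Lemma \ref{L:filter}. Integrating first in $(U_g)$ and then in $x$, we get
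\[\Big\|\sum_gf_gW_g-\rho(f)\xi\Big\|_2^2=\Big\|\sum_gf_gD_g\Big\|_2^2=\sum_g\|f_gD_g\|_2^2\le2\eta^2.\]
Hence $\|\sum_gf_gW_g-\xi\|_2<3\eta$. So $\xi$ is an $L^2$-limit of functions that are measurable with respect to the stated sigma-algebra.
\end{proof}

To apply this to microstates, we restate it in terms of finite observables. We use a standard fact. If a sigma-algebra is generated by an upward directed family of sigma-algebras, then each of its finite observables agrees, off a set of arbitrarily small measure, with an observable measurable for one member of the family.

\begin{lemma}\label{L:code}
Let $\alpha\colon X\to A$ be a finite $Z$-measurable observable, and let $\varepsilon>0$. Then there is $k\ge1$ with the following property. For every $t>0$ there are a finite $Y$-measurable observable $\gamma\colon X\to C$, a measurable map $\theta\colon X\to\CC^k$ with finite range, a finite set $F\subseteq\Gamma$, and a map $\Psi\colon C\times(\ZZ^{2k})^F\to A$ such that
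\begin{equation}\label{E:code}
\int|\theta|_1\,d\mu<\frac t3\qquad\text{and}\qquad\int q(\alpha,\gamma,\theta^F)\,d\mu<\varepsilon.
\end{equation}
Here $q\colon A\times C\times(\CC^k)^F\to[0,1]$ is the error probability
\[q(a,c,z)=\PP\Big(a\ne\Psi\big(c,(\fl{z(g)+U_g})_{g\in F}\big)\Big).\]
\end{lemma}

\begin{proof}
Since $\cH$ generates $Z$ over $Y$, there are $k$, a tuple $\xi\in\cH^k$, and an observable $\alpha'\colon X\to A$ measurable with respect to $Y$ and $\xi$, such that $\mu(\alpha\ne\alpha')<\varepsilon/2$. Now let $t>0$. Multiplying $\xi$ by a positive constant does not change the sigma-algebra it generates, so we may assume that $\int|\xi|_1\,d\mu<t/3$.

By Proposition \ref{P:recover}, $\alpha'$ is measurable with respect to $Y$ and $(W_g)_{g\in\Gamma}$. Hence, outside an event of probability less than $\varepsilon/2$, it agrees with a function of one finite $Y$-measurable observable and finitely many of the $W_g$. This gives $\gamma$, $F$ and $\Psi$ with
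\[\PP\big(\alpha\ne\Psi(\gamma,(W_g)_{g\in F})\big)<\varepsilon.\]
Thus \eqref{E:code} holds with $\xi$ in place of $\theta$. For any $\theta$ with finite range, \eqref{E:round} shows that the probability that $\fl{\theta(g^{-1}x)+U_g}\ne W_g$ for some $g\in F$ is at most $|F|\int|\theta-\xi|_1\,d\mu$. So both strict inequalities persist when $\theta$ is close enough to $\xi$ in $L^1$.
\end{proof}

It remains to perform the same rounding on a microstate and to count the outcomes.

\begin{proof}[Proof of Theorem \ref{T:main}]
Every $Y$-measurable observable is $Z$-measurable, so $h_{\Sigma,\mu}(Y:X,\Gamma)\le h_{\Sigma,\mu}(Z:X,\Gamma)$. For the converse, fix a finite $Z$-measurable observable $\alpha\colon X\to A$ and $0<\varepsilon<1/6$. Put
\[s=6\varepsilon,\qquad r(s)=s\log\frac1s+\log(1+s|A|).\]
Take $k$ from Lemma \ref{L:code}, and choose $0<t<1$ so small that
\begin{equation}\label{E:t}
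t\log\frac1t+2k\log\frac{1+t}{1-t}<\varepsilon.
\end{equation}
Let $\gamma,\theta,F,\Psi$ be given by the lemma for this $t$.

Let $\beta_0$ be any finite observable refining $\gamma$, say via $\omega_0$. Let $F_0\subseteq\Gamma$ be any finite set containing $e$, and let $\delta_0>0$. Put $\beta=(\alpha,\theta,\beta_0)$, which refines $\alpha$ via the first coordinate, and put $F_1=F\cup F_0$. By \eqref{E:code} we may fix $0<\delta\le\delta_0$ with
\[\int|\theta|_1\,d\mu+\delta\max|\theta|_1\le\frac t3,\qquad\int q(\alpha,\gamma,\theta^F)\,d\mu+(1+|F|)\delta\le\varepsilon.\]
We claim that, for all large $i$,
\begin{equation}\label{E:claim}
N_i(\alpha:\beta,F_1,\delta)\le e^{(\varepsilon+r(s))d_i}\,N_i(\gamma:\beta_0,F_0,\delta_0).
\end{equation}

Write $d=d_i$ and $\sigma=\sigma_i$. For a word $v$ indexed by $[d]$, put $v^F(j)=(v(\sigma(g)^{-1}j))_{g\in F}$. By soficity, when $i$ is large the points $\sigma(g)^{-1}j$, $g\in F$, are distinct for all but at most $\varepsilon d$ indices $j$.

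Let $\phi\in\AP(\beta,F_1,\delta,\sigma)$. Write $\phi(j)(e)=(a(j),v(j),b(j))$ according to the three components of $\beta$, and put $c=\omega_0\circ b$. Restricting each $\phi(j)$ to $F_0$ and keeping only its $\beta_0$-component gives an element of $\AP(\beta_0,F_0,\delta_0,\sigma)$. Hence $c$ is one of the words counted by $N_i(\gamma:\beta_0,F_0,\delta_0)$. By Definition \ref{D:AP}(b), $v^F(j)$ is the $\theta$-component of $\phi(j)|_F$ for all but at most $|F|\delta d$ indices $j$. So Definition \ref{D:AP}(a) and the choice of $\delta$ give
\begin{equation}\label{E:avg}
\sum_j|v(j)|_1\le\frac{td}3,\qquad\sum_jq\big(a(j),c(j),v^F(j)\big)\le\varepsilon d.
\end{equation}

Take independent uniform $U_1,\dots,U_d\in[0,1)^{2k}$, and set
\[w(j)=\fl{v(j)+U_j},\qquad\widehat a(j)=\Psi\big(c(j),w^F(j)\big).\]
If the points $\sigma(g)^{-1}j$, $g\in F$, are distinct, then $\PP(a(j)\ne\widehat a(j))=q(a(j),c(j),v^F(j))$. Let $\Delta(a,\widehat a)$ be the number of indices at which $a$ and $\widehat a$ differ, and let $|w|_1=\sum_j|w(j)|_1$. By \eqref{E:round} and \eqref{E:avg},
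\[\EE|w|_1\le td/3,\qquad\EE\,\Delta(a,\widehat a)\le2\varepsilon d=sd/3.\]
By Markov's inequality, some outcome $w\in\ZZ^{2kd}$ satisfies both
\[|w|_1\le td\qquad\text{and}\qquad\Delta(a,\widehat a)\le sd.\]

We can now count the possible words $a$. There are at most $N_i(\gamma:\beta_0,F_0,\delta_0)$ choices for $c$. By \eqref{E:t}, the number of choices for $w$ is at most
\[\sum_{w\in\ZZ^{2kd}}t^{|w|_1-td}=t^{-td}\Big(\frac{1+t}{1-t}\Big)^{2kd}\le e^{\varepsilon d}.\]
The pair $(c,w)$ determines $\widehat a$. Given $\widehat a$, the number of choices for $a$ is at most
\[\sum_{a\in A^d}s^{\Delta(a,\widehat a)-sd}\le s^{-sd}(1+s|A|)^d=e^{r(s)d}.\]
This proves \eqref{E:claim}.

Take exponential growth rates in \eqref{E:claim}, and then the infimum over $\beta_0,F_0,\delta_0$. We obtain
\[h_{\Sigma,\mu}(\alpha:X)\le h_{\Sigma,\mu}(\gamma:X)+\varepsilon+r(6\varepsilon)\le h_{\Sigma,\mu}(Y:X,\Gamma)+\varepsilon+r(6\varepsilon),\]
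which is also valid when these entropies are infinite. Letting $\varepsilon\to0$ and taking the supremum over $\alpha$ proves the first assertion.

Since $\cH\subseteq L^2(Z)$, the first assertion also applies with $Z$ in place of $X$. Therefore
\[h_{\Sigma,\zeta}(Z,\Gamma)=h_{\Sigma,\zeta}(Z:Z,\Gamma)=h_{\Sigma,\zeta}(Y:Z,\Gamma)\le h_{\Sigma,\nu}(Y:Y,\Gamma)=h_{\Sigma,\nu}(Y,\Gamma).\]
The inequality holds because every refinement $\beta$ available on $Y$ is also available on $Z$.
\end{proof}

\section{Mixing and Spectral Gap over the Pinsker Factors}

For completeness we deduce Corollary \ref{C:main}. The deduction is essentially that of \cite[Section 3]{HayesMix}.

\begin{proof}[Proof of Corollary \ref{C:main}]
(i): Choose a maximal family of pairwise orthogonal nonzero subrepresentations of $L^2(X)\ominus L^2(Y)$ that embed into $\lambda$. It is countable by separability. By maximality, its orthogonal complement $\cH$ in $L^2(X)\ominus L^2(Y)$ is singular with respect to $\lambda$. Let $Z$ be the factor generated by $\cH$ over $Y$. Theorem \ref{T:main} gives $h_{\Sigma,\zeta}(Z,\Gamma)\le0$ in the Pinsker case, and $h_{\Sigma,\mu}(Z:X,\Gamma)\le0$ in the Outer Pinsker case. In either case $Z=Y$. Hence $\cH\subseteq L^2(Y)$, and so $\cH=0$.

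(ii): Let $V$ be the embedding from (i). Taking the supremum over the unit ball of $L^\infty(Y)$, we have
\[\|\EE_Y((\xi\circ g^{-1})\eta)\|_1=\sup_f\big|\ip{\rho(fu_g)\xi,\overline\eta}\big|=\sup_f\big|\ip{\lambda^{\oplus\infty}(fu_g)V\xi,V\overline\eta}\big|.\]
If $V\xi$ and $V\overline\eta$ are replaced by vectors supported on finitely many group coordinates, the right side vanishes for $g$ outside a finite set. Such vectors are dense and the operators involved are contractions, so the right side tends to $0$. The functions $\EE_Y((\xi\circ g^{-1})\eta)$ are uniformly bounded, so they also tend to $0$ in $L^2$.

(iii): The group $\Lambda$ freely permutes the orthogonal summands $L^2(Y)\otimes\delta_h$, $h\in\Gamma$, of $L^2(Y,\ell^2(\Gamma))$. Thus $\lambda^{\oplus\infty}$ restricts to a multiple of the left regular representation of $\Lambda$. This has no almost invariant vectors when $\Lambda$ is nonamenable, and (i) finishes the proof.
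\end{proof}

\appendix
\section{Rokhlin Entropy in the Free Case}

Here we use Lemma \ref{L:code} to prove the free case of \cite[Theorem 4.1]{SewKoop}, namely that $Z$ has zero outer Rokhlin entropy relative to $Y$. Seward also treats aperiodic actions with nontrivial stabilizers, which we do not consider. We write $H$ for Shannon entropy.

\begin{theorem}[Seward \cite{SewKoop}]
Let $\Gamma$ be any countable group, let $\Gamma\actson(X,\mu)$ be essentially free, and let $Y,\cH,Z$ be as in Theorem \ref{T:main}. For every $\eta>0$ there is a countably valued observable $\beta$ with $H(\beta)<\eta$ such that $Z$ is contained in the factor generated by $\beta$ and $Y$.
\end{theorem}

\begin{proof}
Let $\alpha\colon X\to A$ be a finite $Z$-measurable observable, and choose $\varepsilon,s,k,t,\gamma,\theta,F,\Psi$ as in the proof of Theorem \ref{T:main}. The action is free, and $X$ has a refining sequence of finite observables that separates points. So there is an observable $\kappa\colon X\to[m]$ such that the values $\kappa(g^{-1}x)$, $g\in F$, are distinct for all $x$ outside a set of measure at most $\varepsilon$. Take independent uniform $U_1,\dots,U_m\in[0,1)^{2k}$, and set
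\[w(x)=\fl{\theta(x)+U_{\kappa(x)}},\qquad E=\{x:\alpha(x)\ne\Psi(\gamma(x),w^F(x))\}.\]
By \eqref{E:round}, \eqref{E:code} and Fubini's theorem, $\EE\int|w|_1\,d\mu\le t/3$ and $\EE\,\mu(E)\le s/3$. Fix an outcome with $\int|w|_1\,d\mu\le t$ and $\mu(E)\le s$. Let $\alpha'$ equal $\alpha$ on $E$ and a new symbol $*$ off $E$. Then $\alpha$ is a function of $\gamma$, $w^F$ and $\alpha'$.

For an observable $\beta$ and positive summable weights $p$ on its alphabet, Jensen's inequality gives
\[H(\beta)\le\int\log\frac1{p(\beta)}\,d\mu+\log\sum_bp(b).\]
The weights $p(z)=t^{|z|_1}$ on $\ZZ^{2k}$ give $H(w)<\varepsilon$, by \eqref{E:t}. The weights $p(*)=1$ and $p(a)=s$ for $a\in A$ give $H(\alpha')\le r(s)$. Thus $\alpha$ is measurable for the factor generated by $Y$ and the finite observable $(w,\alpha')$, whose entropy can be made arbitrarily small.

Apply this to a sequence of finite observables $\alpha_1,\alpha_2,\dots$ generating $Z$, to obtain observables $\beta_n$ with $H(\beta_n)<2^{-n}\eta$. Each $\beta_n$ takes some value with probability at least $e^{-H(\beta_n)}\ge1-2^{-n}\eta$. By the Borel--Cantelli lemma, $\beta=(\beta_n)_{n\ge1}$ takes only countably many values off a null set. Finally, $H(\beta)\le\sum_nH(\beta_n)<\eta$.
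\end{proof}

\end{document}
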